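\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb}
\newcommand{\Nklt}{\operatorname{Nklt}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Q}{\mathbb Q}
\newcommand{\OO}{\mathcal O}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{say}[thm]{}
\newtheorem*{notation}{Notation}

\title[A base point free theorem for nef adjoint divisors]{A base point free theorem for nef adjoint divisors\\ ---non-klt loci, infinitesimal lifting, and jets---}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We strengthen the base point free theorem of Fukuda and Fujino for log canonical pairs. Its hypothesis on numerical dimensions is removed, and its abundance hypothesis is weakened to a pseudo-effectivity condition. In particular, suppose that $(X,B)$ is projective and log canonical but not klt, that $K_X+B$ is pseudo-effective, and that $M$ and $K_X+B+M$ are nef. Then $K_X+B+M$ is semi-ample if and only if it is semi-ample on the non-klt locus.
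\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper studies when the semi-ampleness of a nef divisor $H$ on an lc pair $(X,B)$ can be tested on the non-klt locus. Fujino, following Kawamata \cite{Ka1} and Fukuda \cite{Fk}, showed that it can under two conditions (see Theorem \ref{fujino}). First, $H-(K_X+B)$ is nef and abundant. Second, for some $a>1$, the divisor $aH-(K_X+B)$ has non-negative Iitaka dimension and the same numerical dimension as $H-(K_X+B)$. Our main theorem drops the second condition and allows a nef summand which need not be abundant.

\begin{thm}\label{main}
Let $(X,B)$ be an lc pair with non-klt locus $T$, and let $\pi:X\to S$ be a proper morphism onto a variety with generic point $\eta$. Let $H$, $A$, $M$ be $\Q$-Cartier $\Q$-divisors on $X$ such that
\begin{itemize}
\item[(a)] $H$ is $\pi$-nef,
\item[(b)] $H-(K_X+B)\sim_\Q A+M$, where $A$ is $\pi$-nef and $\pi$-abundant, $M$ is $\pi$-nef, and $K_X+B+A$ is $\pi$-pseudo-effective, and
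\item[(c)] $H|_T$ is $\pi$-semi-ample.
\end{itemize}
Then $H$ is $\pi$-semi-ample in each of the following cases:
\begin{itemize}
\item[(i)] $M=0$;
\item[(ii)] $\pi(T)=S$;
\item[(iii)] $\kappa(X_\eta,(H-b(K_X+B))_\eta)\geq 0$ for some $b\in\Q$.
\end{itemize}
\end{thm}

When $M=0$, the pseudo-effectivity in (b) is automatic. So case (i) is Fujino's theorem without its second condition. Conditions (c) and (iii) are clearly necessary. Thus, under (a) and (b), they characterize semi-ampleness. Case (ii) with $A=0$ gives a statement in which no section on $X$ is assumed to exist.

\begin{cor}\label{cor}
Let $(X,B)$ be a projective lc pair which is not klt, with $K_X+B$ pseudo-effective. Let $M$ be a nef $\Q$-Cartier $\Q$-divisor such that $H=K_X+B+M$ is nef. Then $H$ is semi-ample if and only if $H|_{\Nklt(X,B)}$ is semi-ample. In particular, if $K_X+B\equiv0$, this criterion applies to every nef $\Q$-Cartier $\Q$-divisor $H$.
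\end{cor}

Neither log canonicity nor pseudo-effectivity can be removed, even if the conclusion is weakened to semi-ampleness up to numerical equivalence (Example \ref{ex2}).

\begin{say}[Motivation]
For klt pairs, the generalised abundance conjecture of Lazi\'c and Peternell \cite{LP} says that a divisor $H$ as in Corollary \ref{cor} is numerically equivalent to a semi-ample divisor. It was recently proved by OpenAI \cite{O2}, using the log abundance theorem \cite{O1}. That statement is false for lc pairs. Corollary \ref{cor} shows that the whole obstruction to semi-ampleness lies on the non-klt locus. It also shows that numerical equivalence is no longer needed once this locus is non-empty. Earlier extensions of Kawamata's theorem, such as \cite{F1}, \cite{FG} and \cite{C}, assume some form of abundance. Even case (i) does not follow by simply adding $A$ to the boundary, since the stable base locus of $A$ may contain lc centers.
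\end{say}

\begin{say}[Background]
We use three theorems from recent preprints: the existence of good minimal models (Theorem \ref{gmm}), b-semi-ampleness (Theorem \ref{bsemi}), and a jet estimate (Theorem \ref{jets}).

The reduction to a bigness statement on a Calabi--Yau pair follows the strategy of \cite{LP} and \cite{O2}. The plan of Section \ref{sec5} comes from \cite{O1}, \cite{O2} and \cite{HJL}. It consists of polarizations of small volume, a projective bundle over $X\times X$, effective birationality, and the exclusion of multisections and correspondences. On an lc pair such multisections can exist, and our main task is to exclude them by means of the hypothesis on $T$.

The tool for this is Theorem \ref{lift}. Lifting sections to infinitesimal neighborhoods by Hodge theory goes back to Miyaoka and Kawamata (see \cite[\S4]{Ka2}). A statement of the same shape is proved in \cite{O3} when the divisor is a positive multiple of $K_X+B$. We need it when $K_X+B\sim_\Q0$.
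\end{say}

The paper is organized as follows. Section \ref{sec2} collects the results we quote and two lemmas. Section \ref{sec3} proves the lifting theorem. In Section \ref{sec4} we state a bigness theorem and study a counterexample of least dimension. Section \ref{sec5} shows that no counterexample exists. In Section \ref{sec6} we deduce Theorem \ref{main} and give examples.

\begin{notation}
Divisors have rational coefficients. We write $D=D^+-D^-$ for the decomposition into positive and negative parts. The parts with coefficients $=1$ and $<1$ are $D^{=1}$ and $D^{<1}$. We write $D\preceq D'$ if $D'-D$ is pseudo-effective. The pull-back of a nef divisor is often denoted by the same letter. Non-klt loci are reduced, and $q(X)$ is the irregularity of a resolution of $X$.

A point is \emph{very general} if it lies on no proper closed subset defined over a fixed countable algebraically closed field of definition of the data. A subvariety is \emph{moving} if it contains such a point. It is then a very general member of a covering family, and pseudo-effective divisors restrict to pseudo-effective divisors on it. A nef divisor has \emph{maximal nef dimension} if it is positive on every moving curve.
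\end{notation}

The ground field is $\mathbb C$. By the Lefschetz principle, Theorem \ref{main} then holds over every algebraically closed field of characteristic zero.

\section{Preliminaries}\label{sec2}

We begin with the theorem to be improved. It is used in the last step of our proof.

\begin{thm}[{\cite[Theorem 1.1]{F1}}]\label{fujino}
Let $(X,B)$, $T$, $\pi$, $\eta$ be as in Theorem \ref{main}. Suppose that $H$ is $\pi$-nef, that $H|_T$ is $\pi$-semi-ample, and that $H-(K_X+B)$ is $\pi$-nef and $\pi$-abundant. Suppose also that, for some rational $a>1$, the divisor $(aH-(K_X+B))_\eta$ has $\kappa\geq0$ and the same numerical dimension as $(H-(K_X+B))_\eta$. Then $H$ is $\pi$-semi-ample.
\end{thm}

\begin{thm}[{\cite{O1}, \cite[Theorem 1.1]{HJL}}]\label{gmm}
Let $(X,B)$ be an lc pair, projective over a quasi-projective variety. If $K_X+B$ is relatively pseudo-effective, then $(X,B)$ has a relative good minimal model. If $K_X+B$ is relatively nef, then it is relatively semi-ample.
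\end{thm}

By \cite{FG}, it follows that nef log canonical divisors of projective semi log canonical pairs are semi-ample. Theorem \ref{gmm} also supplies the hypothesis of \cite[Theorem 1.1]{LT}, of which we need two special cases.

\begin{thm}[{\cite[Theorem 1.1]{LT}}]\label{term}
Let $(X,B)$ be a projective $\Q$-factorial dlt pair and let $L$ be a nef divisor.
\begin{itemize}
\item[(1)] If $K_X+B+L$ is numerically the sum of a nef divisor and an effective divisor, then some $(K_X+B+L)$-MMP terminates.
\item[(2)] If $\kappa(K_X+B)\geq0$ and $K_X+B+L$ is nef, then some $(K_X+B)$-MMP with scaling of $L$ terminates.
\end{itemize}
\end{thm}

For $t\gg0$, every $(K_X+B+tL)$-MMP is an $L$-trivial $(K_X+B)$-MMP. This follows from the bound on lengths of extremal rays.

\begin{thm}[\cite{BFMT}]\label{bsemi}
Let $g:Y\to W$ be a surjective morphism of normal projective varieties with connected fibers. Suppose that $K_Y+B_Y\sim_{\Q,g}0$ and that, over the generic point of $W$, the divisor $B_Y$ is effective and $(Y,B_Y)$ is lc. After passing to sufficiently high crepant birational models, we have
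$$K_Y+B_Y\sim_\Q g^*(K_W+B_W+J)$$
with $J$ semi-ample. Here $B_W=\sum(1-t_Q)Q$, where $t_Q$ is the lc threshold of $g^*Q$ with respect to $(Y,B_Y)$ over the generic point of the prime divisor $Q$.
\end{thm}

The next lemma carries semi-ampleness on the boundary along an MMP.

\begin{lem}\label{carry}
Let $(X,B)$ be a projective $\Q$-factorial dlt pair, put $T=\lfloor B\rfloor$, and let $L$ be a divisor with $L|_T$ semi-ample.
\begin{itemize}
\item[(1)] If $X\dashrightarrow X'$ is an $L$-trivial flip or divisorial contraction of the $(K_X+B)$-MMP, then the transform $L'$ is semi-ample on $\lfloor B'\rfloor$.
\item[(2)] If $c\in\Q_{\geq0}$ and $K_X+B+cL$ is nef, then it is semi-ample on $T$.
\end{itemize}
\end{lem}

\begin{proof}
(1) Let $f:X\to X_0$ be the extremal contraction and write $L\sim_\Q f^*L_0$. Since $-T-(K_X+\{B\})$ is $f$-ample, $R^1f_*\OO_X(-T)=0$. Hence $f_*\OO_T=\OO_{f(T)}$, and $L_0|_{f(T)}$ is semi-ample. Now $L'$ is the pull-back of $L_0$, and $\lfloor B'\rfloor$ maps into $f(T)$.

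(2) By adjunction, $(K_X+B)|_T=K_T+B_T$ with $(T,B_T)$ semi log canonical. The pair remains so after adding a general effective divisor $\Q$-linearly equivalent to $cL|_T$. Apply semi log canonical abundance.
\end{proof}

\begin{lem}\label{volume}
Let $V$ be a smooth projective variety of dimension $e\geq1$, and let $\xi$ be a nef Cartier divisor of maximal nef dimension.
\begin{itemize}
\item[(1)] $K_V+2e\xi$ is pseudo-effective.
\item[(2)] If $K_V+t\xi$ is big for some $t$, then $\vol(K_V+r\xi)\geq c_er$ for all $r\geq4e+2$, where $c_e>0$ depends only on $e$.
\end{itemize}
\end{lem}

\begin{proof}
(1) Otherwise there is a moving curve $C$ with $(K_V+2e\xi)\cdot C<0$, by \cite{BDPP}. By \cite{MM}, through every point of $C$ there is a rational curve of $\xi$-degree at most $2e(\xi\cdot C)/(-K_V\cdot C)<1$. This contradicts maximal nef dimension.

(2) Put $t_0=2e+1$. By (1) and convexity, $K_V+t_0\xi$ is big. By \cite[Theorem 1.3]{BZ}, the system $|m(K_V+t_0\xi)|$ is birational for some $m$ depending only on $e$. Let $G$ be its free part on a resolution. The class $G^{e-1}$ is represented by a moving curve, so $G^{e-1}\cdot\xi\geq1$. Therefore
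$$\vol(K_V+r\xi)\geq\bigl(G/m+(r-t_0)\xi\bigr)^e\geq m^{1-e}(r-t_0)\geq m^{1-e}r/2.\qedhere$$
\end{proof}

\begin{say}[Relative bigness]\label{relbig}
Let $f:Y\to W$ be a fibration of projective varieties. Suppose that $D$ is pseudo-effective and big on a very general fiber, and that $G$ is big on $W$. Then $D+f^*G$ is big. Indeed, $D+kf^*G$ is big for $k\gg0$, and we take a convex combination with $D$.
\end{say}

\section{Lifting theorem; Calabi--Yau case}\label{sec3}

This section uses only Hodge theory.

\begin{thm}\label{lift}
Let $(X,B)$ be a projective lc pair with $K_X+B\sim_\Q0$. Let $D\neq0$ be an effective Cartier divisor whose reduced support $R$ is contained in $\lfloor B\rfloor$. If $D|_R$ is semi-ample, then $\kappa(X,D)\geq1$.
\end{thm}

It is a quick consequence of the following lemma.

\begin{lem}\label{liftlem}
If moreover $\OO_R(D)$ is globally generated, then a general $s\in H^0(R,\OO_R(D))$ lifts to $H^0(X,\OO_X(D)/\OO_X)$.
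\end{lem}

\begin{proof}[Proof of Theorem \ref{lift}]
We may assume that $\OO_R(D)$ is globally generated. Apply the lemma to $D,2D,\dots,kD$. This gives $k$ sections of $\OO_X(kD)/\OO_X$, and the $m$-th lies in $\OO_X(mD)/\OO_X$ but not in $\OO_X((m-1)D)/\OO_X$. They are linearly independent, so $h^0(X,kD)\geq k+1-h^1(X,\OO_X)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{liftlem}]
We may assume $n=\dim X\geq2$.

\emph{Step 1. A filtration.} Let $\mu:Y\to X$ be a projective log resolution of $(X,B)$. Put $K_Y+B_Y=\mu^*(K_X+B)$ and $D_Y=\mu^*D$. Let $\Gamma$ be the sum of those components of $B_Y^{=1}$ which are not in $\Supp D_Y$. For $c\geq0$ put
$$B_c=B_Y+cD_Y,\qquad \mathcal F_c=\OO_Y(\Gamma-\lfloor B_c\rfloor),\qquad\mathcal J_c=\mu_*\mathcal F_c .$$
Sections of $\mathcal F_c$ have poles only on exceptional divisors, so the $\mathcal J_c$ are ideals. Since $R\subset\lfloor B\rfloor$ and the coefficients of $B_Y$ are at most one, $\mathcal J_0$ is the ideal of $R$. For $0<\epsilon\ll1$, the divisor $\Gamma-\lfloor B_Y-\epsilon D_Y\rfloor$ is effective and exceptional, so $\mathcal J_{1-\epsilon}(D)=\OO_X$.

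The sheaves $\mathcal F_c$ jump at finitely many $c\in(0,1)$, all rational. Fix such a $c$, and suppose that $s$ has been lifted to $\OO_X(D)/\mathcal J_{c-\epsilon}(D)$. It suffices to lift it further to $\OO_X(D)/\mathcal J_c(D)$.

Let $E$ be the reduced sum of the components of $D_Y$ whose coefficient in $B_c$ is an integer. Then $\mathcal F_{c-\epsilon}=\mathcal F_c(E)$. Put $\mathcal Q=\mathcal F_c(E+D_Y)|_E$. We have
$$\Gamma-\lfloor B_c\rfloor\sim_\Q K_Y+\Gamma+\{B_c\}-cD_Y .$$
By \cite[Theorem 6.3 (i)]{F2}, every associated point of $R^1\mu_*\mathcal F_c$ is the generic point of the image of a stratum of $(Y,\Gamma)$. No such stratum lies in $\Supp D_Y=\mu^{-1}(R)$. Hence
$$0\to\mathcal J_c(D)\to\mathcal J_{c-\epsilon}(D)\to\mu_*\mathcal Q\to0$$
is exact. Represent the given lift by local sections $s_\alpha$ of $\OO_X(D)$, regarded as rational functions. The obstruction to lifting further is the class
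$$o=[s_\alpha-s_\beta]\in H^1(X,\mu_*\mathcal Q)\subset H^1(E,\mathcal Q).$$

\emph{Step 2. The dual space.} Let $C$ be the zero divisor of the pull-back of $s$ to $E$. Every $s_\alpha$ restricts to this same section on $E$. As $s$ is general, $C$ is reduced and transversal to all strata of $E+\Gamma+\Supp\{B_c\}$ which lie in $E$. Put
$$\Delta=(1-c)C+\{B_c\}|_E,\qquad \mathcal L=\OO_Y(D_Y-K_Y-\lfloor B_c\rfloor)|_E ,$$
and $E^\circ=E\setminus(\Gamma\cup\Supp\Delta)$. Since $0<c<1$, the coefficients of $\Delta$ lie in $(0,1)$. By Serre duality, $H^1(E,\mathcal Q)$ is dual to $H^{n-2}(E,\mathcal L^{-1}(-\Gamma))$.

Choose $r>0$ with $rc\in\mathbb Z$ and a rational $r$-canonical form $\Omega$ on $Y$ with divisor $-rB_Y$. From now on we use the classical topology. Near a point of $E^\circ$, each branch of
$$\eta_\alpha=(s_\alpha^{rc}\,\Omega)^{1/r}$$
is a generator of $\omega_Y(\lfloor B_c\rfloor)$. So $(\eta_\alpha/s_\alpha)|_E$ is a local generator of $\mathcal L^{-1}$. Its $r$-th power is a rational section of $\mathcal L^{-r}$ which does not depend on $\alpha$ and has divisor $-r\Delta$. Thus these generators span a rank one local system $\mathbb L\subset\mathcal L^{-1}|_{E^\circ}$. It is an eigensystem of the cyclic cover defined by $\mathcal L^r\simeq\OO_E(r\Delta)$.

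The natural map
\begin{equation}\label{hodge}
H_c^{n-2}(E^\circ,\mathbb L)\longrightarrow H^{n-2}(E,\mathcal L^{-1}(-\Gamma))
\end{equation}
is surjective. This is the $E_1$-degeneration behind the injectivity theorem for simple normal crossing pairs; see \cite[\S3]{EV} and \cite[Chapter 5]{F3}. Indeed, on each stratum of $E$, the connection on $\mathcal L^{-1}(-\Gamma)$ has residues in $(0,1]$. Its logarithmic de Rham complex therefore resolves the extension of $\mathbb L$ by zero. The Mayer--Vietoris complex of these de Rham complexes is an eigensummand of the mixed Hodge complex computing $H_c^*$ of the cyclic cover of $E^\circ$. Its $\operatorname{Gr}_F^0$ resolves $\mathcal L^{-1}(-\Gamma)$.

\emph{Step 3. The obstruction vanishes.} Near $E^\circ$, the function $u=s_\alpha/s_\beta-1$ is holomorphic, vanishes on $E$, and is a section of $\OO_Y(E-\lfloor B_c\rfloor)$. Hence $u\eta_\beta\in\omega_Y(E)$ and $u^2\eta_\beta\in\omega_Y$. For branches which give the same section of $\mathbb L$, we get
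\begin{equation}\label{binom}
\eta_\alpha-\eta_\beta=\bigl((1+u)^c-1\bigr)\eta_\beta\equiv c\,(s_\alpha-s_\beta)\,\frac{\eta_\beta}{s_\beta}\pmod{\omega_Y}.
\end{equation}
For $k\gg0$, put $\mathcal P=\omega_Y(kE)/\omega_Y$. It contains $\omega_Y(E)/\omega_Y=\omega_E$. Near $E^\circ$ the forms $\eta_\alpha$ have poles only along $E$. So $(\eta_\alpha/s_\alpha)|_E\mapsto\eta_\alpha$ defines a local homomorphism $\mathbb L\to\mathcal P$. By \eqref{binom}, the coboundary of these homomorphisms is $c$ times the cocycle $o$, under the identification $\mathcal Q|_{E^\circ}=\mathbb L^\vee\otimes_{\mathbb C}\omega_E$. As $c\neq0$, the image of $o$ in $H^1(E^\circ,\mathbb L^\vee\otimes_{\mathbb C}\mathcal P)$ is zero.

Let $\gamma\in H_c^{n-2}(E^\circ,\mathbb L)$. Then $\gamma\cup o\in H_c^{n-1}(E^\circ,\omega_E)$ maps to zero in $H_c^{n-1}(E^\circ,\mathcal P)$, and hence in $H^{n-1}(Y,\mathcal P)$. The trace map of $E$ is the composite
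$$H^{n-1}(E,\omega_E)\to H^{n-1}(Y,\mathcal P)\to H^n(Y,\omega_Y)=\mathbb C .$$
So $o$ pairs to zero with the image of \eqref{hodge}. By surjectivity, $o=0$.
\end{proof}

\section{Bigness theorem; first reductions}\label{sec4}

The following theorem is the core of the paper. Its klt case is proved in \cite{O2}.

\begin{thm}\label{big}
Let $(X,B)$ be a projective lc pair with $K_X+B$ pseudo-effective. Let $H$ be a nef divisor of maximal nef dimension which is semi-ample on $\Nklt(X,B)$. Then $K_X+B+H$ is big.
\end{thm}

\begin{say}[Pull-backs]\label{pull}
Call $(X,B,H)$ \emph{admissible} if it satisfies these hypotheses. Let $g:V\to X$ be a generically finite surjective morphism from a smooth projective variety. Write $K_V+B_V=g^*(K_X+B)$, and suppose that $B_V^+$ has simple normal crossing support. The coefficients of $B_V$ are at most one, and $B_V^{=1}$ maps into $\Nklt(X,B)$. Hence $(V,B_V^+,g^*H)$ is admissible. We call it the \emph{pull-back} of $(X,B,H)$. The restriction of an admissible triple to a very general fiber of a fibration is also admissible.
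\end{say}

\begin{say}[Bad triples]
Suppose that Theorem \ref{big} fails, and let $n$ be the least dimension of a counterexample. Clearly $n\geq2$. A \emph{bad triple} is an $n$-dimensional counterexample with $X$ $\Q$-factorial. The pull-back of an $n$-dimensional counterexample to a log resolution is bad.

An effective divisor $E$ on a bad triple is \emph{thin} if $K_X+B+H+E$ is not big. The divisors $K_X+B$, $H$, $E$ are pseudo-effective, so their positive combinations are either all big or all not big. Thus thinness depends only on $\Supp E$, and we may replace $H$ by a positive multiple.
\end{say}

\begin{lem}\label{thin}
On a bad triple, every thin divisor $E$ has $\kappa(E)=0$. Moreover, $\kappa(K_X+B)=0$.
\end{lem}

\begin{proof}
Suppose that $\kappa(E)\geq1$. After pulling back to a resolution of a pencil, there is a fibration $f$ onto a curve and an ample divisor $G$ on the curve with $f^*G\preceq E$. By minimality of $n$, the divisor $K_X+B+H$ is big on a very general fiber. By \ref{relbig}, $E$ is not thin. For the last claim, Theorem \ref{gmm} gives $K_X+B\sim_\Q N\geq0$, and $N$ is thin.
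\end{proof}

\begin{lem}\label{cy}
Let $(X,B,H)$ be a bad triple with $(X,B)$ dlt. There is a birational contraction $X\dashrightarrow X'$ such that the push-forward $(X',B',H')$ is bad, $(X',B')$ is dlt, and $K_{X'}+B'\sim_\Q0$.
\end{lem}

\begin{proof}
For $t\gg0$, run a terminating $(K_X+B+tH)$-MMP by Theorem \ref{term} (1). It is $H$-trivial. On its output $X_0$, the divisor $H_0$ is nef. By Lemma \ref{carry}, the nef divisor $K_{X_0}+B_0+tH_0$ is semi-ample on $\lfloor B_0\rfloor$.

Next run a terminating $(K_{X_0}+B_0)$-MMP with scaling of $tH_0$, say $X_0\dashrightarrow\cdots\dashrightarrow X_k=X'$. Put $D_i(\lambda)=K_{X_i}+B_i+\lambda H_i$. There are rational numbers $t=\lambda_{-1}\geq\lambda_0\geq\dots\geq\lambda_{k-1}>0$ such that $D_i(\lambda_i)$ is nef and the step from $X_i$ is $D_i(\lambda_i)$-trivial.

We claim that the nef divisor $D_i(\lambda_{i-1})$ is semi-ample on $\lfloor B_i\rfloor$ for all $i$. Suppose this holds for some $i<k$. Either $\lambda_i=\lambda_{i-1}$, or $D_i(\lambda_i)$ is a positive multiple of $K_{X_i}+B_i+cD_i(\lambda_{i-1})$ with $c>0$. So $D_i(\lambda_i)$ is semi-ample on $\lfloor B_i\rfloor$ by Lemma \ref{carry} (2). Lemma \ref{carry} (1) then gives the claim for $i+1$.

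By Theorem \ref{gmm} and Lemma \ref{thin}, $K_{X'}+B'\sim_\Q0$. Hence $H'$ is nef, and it is semi-ample on $\lfloor B'\rfloor$. It is not big, because every step is non-positive for $K_X+B+\lambda_{k-1}H$. On a common resolution, the pull-back of $H'$ minus that of $H$ is effective by the negativity lemma. So $H'$ has maximal nef dimension.
\end{proof}

On a bad triple with $K_X+B\sim_\Q0$, Lemma \ref{volume} (1), applied to a resolution, gives
\begin{equation}\label{Bsmall}
B\preceq tH\qquad\text{for }t\gg0 .
\end{equation}
In particular, $B$ is thin.

\begin{lem}\label{signed}
On a bad triple, $H$ is not $\Q$-linearly equivalent to a divisor $G$ such that $G^++G^-$ is thin.
\end{lem}

\begin{proof}
Suppose that it is. After pulling back, we may assume that $X$ is smooth and that $\Supp B\cup\Supp G$ has simple normal crossings. Let $G_0$ be the reduced sum of the components of $G$ not in $\lfloor B\rfloor$. For small $\epsilon>0$, the triple $(X,B+\epsilon G_0,H)$ has the same non-klt locus, and it is bad because $G_0$ is thin. Apply Lemma \ref{cy} to it. Since $\kappa(K_X+B)\geq0$, the divisor $G_0$ is contracted. So we may assume that $(X,B)$ is dlt, that $K_X+B\sim_\Q0$, and that $\Supp G\subset\lfloor B\rfloor$. After scaling $H$, we may also assume that $G^\pm$ are Cartier.

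Let $\rho:X'\to X$ be the normalized blow-up of $\OO_X(-G^+)+\OO_X(-G^-)$. Its fibers have dimension at most one. Thus every exceptional divisor lies over a codimension two component of $G^+\cap G^-$. At the generic point of such a component, $(X,B)$ has simple normal crossings and the ideal is monomial. So every exceptional divisor has discrepancy $-1$. The crepant pull-back $(X',B')$ is therefore an lc pair, and $\rho^{-1}(\Supp G)\subset\lfloor B'\rfloor$.

By construction, $\rho^*G=D-D'$, where $D$ and $D'$ are disjoint effective Cartier divisors and $D\leq\rho^*G^+$. We have $D\neq0$, since $H$ is nef and not numerically trivial. On the reduced support of $D$, the divisor $D$ is $\Q$-linearly equivalent to $\rho^*H$, and so it is semi-ample there. Theorem \ref{lift} gives $\kappa(D)\geq1$. Hence $\kappa(B)\geq1$, which contradicts \eqref{Bsmall} and Lemma \ref{thin}.
\end{proof}

\begin{lem}\label{irreg}
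Every bad triple has $q(X)=0$.
\end{lem}

\begin{proof}
By Lemma \ref{cy}, we may assume that $(X,B)$ is dlt and $K_X+B\sim_\Q0$. Put $T=\lfloor B\rfloor$. Its ideal $\mathcal I_T$ is the multiplier ideal of $(X,B)$. Suppose that the Albanese morphism $a:X\to\operatorname{Alb}(X)$ is not constant. By minimality of $n$, the divisor $H$ is big over $a(X)$. Take $m$ large and divisible, so that $\mathcal G=a_*(\mathcal I_T(mH))\neq0$.

By Nadel vanishing, $R^ia_*(\mathcal I_T(mH))=0$ for $i>0$. The same theorem on \'etale covers of $X$ gives $H^i(\rho^*\mathcal G\otimes\Lambda)=0$ for all $i>0$, all isogenies $\rho$ onto $\operatorname{Alb}(X)$, and all ample line bundles $\Lambda$. So $\mathcal G$ is a generic vanishing sheaf by Hacon's criterion \cite{H}. Consequently, the loci
$$V^i=\{P\in\operatorname{Pic}^0:H^i(\mathcal G\otimes P)\neq0\}$$
satisfy $V^1\subset V^0\neq\emptyset$.

If $T=\emptyset$, then $H$ is numerically equivalent to an effective divisor, and we replace $H$ by that divisor. The triple stays bad. If $T\neq\emptyset$, then $H^0(T,mH)\neq0$. So either $H^0(X,mH)\neq0$ or $H^1(\mathcal G)\neq0$. In the latter case $H^0(\mathcal G)\neq0$, and again $H^0(X,mH)\neq0$.

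In all cases $H\sim_\Q G\geq0$. Such a $G$ is thin, contrary to Lemma \ref{signed}.
\end{proof}

\section{Bigness theorem; moving subvarieties}\label{sec5}

Let $P$ be an ample divisor on a $d$-dimensional projective variety, and let $y$ be a very general point. Let $\varepsilon(P)$ be the Seshadri constant at $y$, and put
$$\tau(P)=\sup\{\mult_yD:0\leq D\sim_\Q P\}.$$
Then $\varepsilon(P)\leq(P^d)^{1/d}\leq\tau(P)$. Also, $P^e\cdot V\geq\varepsilon(P)^e$ for every moving subvariety $V$ of dimension $e$.

We use the following estimate. It replaces the Frobenius argument of \cite{O1}.

\begin{thm}[{\cite[Theorem 4.3]{HJL}}]\label{jets}
Let $Y$ be a smooth projective variety of dimension $n\geq2$. Let $L$ be a divisor, $H$ a Cartier divisor, and $r$ a positive integer. Let subscripts denote pull-backs from the two factors of $Y\times Y$, and let $\xi$ be the tautological class on the bundle of quotient lines $\mathbb P(\OO(H_1)\oplus\OO(H_2))$. Suppose that $kL$ is Cartier and that $|k(L_1+L_2+r\xi)|$ generates $(n+2)k$-jets at a general point, for some $k>0$. Then, for every $y\in Y$, there is an effective $D\sim_\Q2L+rH+K_Y$ with $\mult_yD\geq1$.
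\end{thm}

The next lemma is a quantitative form of the argument in \cite[\S7]{O1} and \cite[\S5]{HJL}, which originates in \cite{EKL}.

\begin{lem}\label{centers}
Let $Y$ be a normal projective variety of dimension $d\geq2$, with $K_Y+B_Y\sim_\Q0$ for some $B_Y\geq0$. Let $P$ be ample and put $v=(P^d)^{1/d}$. If $\tau(P)>2\varepsilon(P)$, there is a moving subvariety $V$ of dimension $e$, with $0<e<d$ and normalization $V^\nu$, such that
\begin{itemize}
\item[(1)] $P^e\cdot V\leq(2d)^dv^e$, and
\item[(2)] $\lambda P|_{V^\nu}-K_{V^\nu}$ is $\Q$-linearly equivalent to an effective divisor for every rational $\lambda>2d^2/v$.
\end{itemize}
\end{lem}

\begin{proof}
Put $\tau=\tau(P)$ and $\sigma=\tau/2d\geq v/2d$. For rational $t\in(\tau/2,\tau)$, let $\mathbf B(t)$ be the intersection of the supports of all effective $D\sim_\Q P$ with $\mult_yD\geq t$. It is a proper closed subset, and it increases with $t$. Since $t>\varepsilon(P)$, it contains a curve through $y$.

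Choose $t_1<\dots<t_d$ in this range with gaps at least $\sigma$. For some $i$, the sets $\mathbf B(t_i)$ and $\mathbf B(t_{i+1})$ have the same dimension $e$ at $y$. They then share an $e$-dimensional component $V$ through $y$. Differentiation in the parameter $y$ (\cite[Proposition 2.3]{EKL}, \cite[Lemma 5.3]{HJL}) gives $\mult_VD\geq\mult_yD-t_i$ for every effective $D\sim_\Q P$.

Take $k$ large and divisible, and let $\Lambda\subset|kP|$ consist of the divisors of multiplicity at least $kt_{i+1}$ at $y$. Then $V$ is a component of the base locus of $\Lambda$, and all members have multiplicity at least $k\sigma$ along $V$. The refined B\'ezout inequality for $d-e$ general members gives $\sigma^{d-e}P^e\cdot V\leq P^d$. This proves (1).

At the generic point of $V$, the variety $Y$ is smooth and $B_Y=0$. The lc threshold $\gamma$ of the base ideal of $\Lambda$ at that point satisfies $k\gamma\leq d/\sigma\leq2d^2/v$. Let $\Theta$ be $\gamma$ times the average of many general members of $\Lambda$. Then $(Y,B_Y+\Theta)$ is lc at the generic point of $V$, and $V$ is an lc center. By subadjunction \cite{FH}, the divisor $k\gamma P|_{V^\nu}-K_{V^\nu}$ is equivalent to an effective divisor plus the push-forward of a nef divisor from a higher model. Adding $(\lambda-k\gamma)P$ makes that nef divisor big. This proves (2).
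\end{proof}

Suppose that (2) holds for some $\lambda$, and let $\widetilde V$ be a resolution of $V$. If $\xi$ and $P-r\xi$ are nef, then pushing sections forward to $V^\nu$ gives
\begin{equation}\label{upper}
\vol(K_{\widetilde V}+r\xi)\leq(\lambda+1)^e\,P^e\cdot V .
\end{equation}

\begin{proof}[Proof of Theorem \ref{big}]
Suppose that a bad triple exists. Apply Lemma \ref{cy}, and then take the crepant pull-back to a $\Q$-factorial terminalization of the underlying klt variety. We obtain a bad triple $(X,B,H)$ with $X$ terminal and $K_X+B\sim_\Q0$. We may assume that $H$ is Cartier. Note that $H^n=0$. Since $X$ is terminal, every pull-back as in \ref{pull} satisfies
\begin{equation}\label{BV}
B_V^+\leq g^*B\preceq t\,g^*H\qquad(t\gg0).
\end{equation}

\emph{Step 1. Proper subvarieties.} Let $V\subsetneq X$ be a moving subvariety of positive dimension, and let $\widetilde V$ be smooth, projective and generically finite over $V$. We claim that $K_{\widetilde V}+tH$ is big for $t\gg0$.

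It suffices to treat one resolution of a very general member of a covering family. Cut the parameter space by very general hyperplanes until the total space is generically finite over $X$. Then compactify and resolve. The very general fiber of the pulled-back triple is admissible of dimension less than $n$. The claim follows from the minimality of $n$ and \eqref{BV}.

\emph{Step 2. Small polarizations.} Fix an ample divisor $G$ on $X$. For every positive integer $r$, choose a rational $\delta>0$ such that
$$L=rH+\delta G\qquad\text{satisfies}\qquad 1/8\leq(L^n)^{1/n}\leq1/7 .$$
All implied constants below are independent of $r$.

Suppose that $\tau(L)>2\varepsilon(L)$. Lemma \ref{centers} and \eqref{upper} give a moving $V\subsetneq X$ with $\vol(K_{\widetilde V}+rH)=O(1)$. For $r\gg0$, this contradicts Step 1 and Lemma \ref{volume} (2). So $\tau(L)\leq2\varepsilon(L)$ for $r\gg0$, and therefore
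\begin{equation}\label{round}
\varepsilon(L)\geq1/16,\qquad\tau(L)\leq2/7 .
\end{equation}

\emph{Step 3. The projective bundle.} Let $Z=\mathbb P(\OO(H_1)\oplus\OO(H_2))$ over $X\times X$. Let $p_1,p_2:Z\to X$ be the projections, and put $d=\dim Z=2n+1$. The tautological class $\xi$ is nef. The two natural sections $\Sigma_1,\Sigma_2$ satisfy $\xi\sim H_i+\Sigma_i$. It follows that $\xi$ has maximal nef dimension. We also have
$$K_Z+\Sigma_1+\Sigma_2+p_1^*B+p_2^*B\sim_\Q0 .$$

Consider the ample divisor $P=L_1+L_2+r\xi$. Clearly $P^d\geq r(L^n)^2$. The push-forward of $\xi^{j+1}$ to $X\times X$ is $\sum_{a+b=j}H_1^aH_2^b$, and $L-rH$ is nef. Expanding $P^d$ therefore gives $P^d=O(r)$.

We claim that $\varepsilon(P)\leq n+2$. Otherwise Theorem \ref{jets} applies on a resolution of $X$. Push the resulting divisor down to $X$, and add $B$ and an effective representative of $\delta G$. We get an effective divisor $\Q$-linearly equivalent to $3L$ with multiplicity at least one at a very general point. This contradicts \eqref{round}.

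Since $\tau(P)\geq(P^d)^{1/d}\to\infty$, Lemma \ref{centers} applies to $P$ for $r\gg0$. We obtain a moving $V\subsetneq Z$ of positive dimension such that
\begin{equation}\label{smallV}
P^{\dim V}\cdot V=O(r^{1-1/d}),\qquad \kappa(P|_{V^\nu}-K_{V^\nu})\geq0 .
\end{equation}

\emph{Step 4. Reduction to covers of $X$.} Suppose that $0<e_i<\dim V$, where $e_i=\dim p_i(V)$. Let $V'$ be a component of a very general fiber of $p_i|_V$. It is moving. Since $P-L_i$ is nef, \eqref{round} gives
$$P^{\dim V}\cdot V\geq(L^{e_i}\cdot p_i(V))\,(P^{\dim V'}\cdot V')\geq16^{-n}P^{\dim V'}\cdot V'.$$
The second condition of \eqref{smallV} passes to $V'$ by adjunction to a general fiber of $V^\nu\to X$. So we may replace $V$ by $V'$. After doing this at most twice, each $p_i|_V$ is constant or generically finite onto its image.

Now fix $r\gg0$. By \eqref{upper}, \eqref{smallV} and Lemma \ref{volume} (2),
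\begin{equation}\label{nonbig}
K_{\widetilde V}+t\xi\ \text{ is not big for any }t .
\end{equation}
Thus $V$ is not a fiber of $Z\to X\times X$. By symmetry, we may assume that $p_1|_V$ is generically finite onto its image. Since $H_1\preceq\xi$ on $\widetilde V$, Step 1 shows that $p_1(V)=X$.

Pull back $(X,B,H)$ by $p_1$ to a suitable resolution $\widetilde V$. By \eqref{BV} and \eqref{nonbig}, we obtain a bad triple. Moreover, an effective divisor $E$ on $\widetilde V$ is thin whenever $E\preceq cK_{\widetilde V}+t\xi$ for some $c,t\geq0$.

If $p_2|_V$ is constant, then $H_1\sim\Sigma_2-\Sigma_1$ on $\widetilde V$. But $\Sigma_1+\Sigma_2\preceq2\xi$ is thin there, contrary to Lemma \ref{signed}. So both projections of $V$ are generically finite and surjective.

\emph{Step 5. Correspondences give vector fields.} Let $\widehat X\to X$ be a log resolution, and let $\widehat B$ be the reduced support of the pull-back of $B$. As $X$ is terminal and $(X,B)$ is lc, $\kappa(K_{\widehat X}+\widehat B)\geq0$.

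Since $V$ is moving in $Z$, we may take $\widetilde V$ to be the fiber over a very general point $u$ of a smooth projective family $\mathcal V\to U$, with $U$ smooth, having the following properties. There are morphisms $G_1,G_2:\mathcal V\to\widehat X$ induced by $p_1,p_2$. The map $(G_1,G_2)$ is dominant. The reduced support $\mathcal D$ of $G_1^*\widehat B+G_2^*\widehat B$ has relative simple normal crossings.

Put $\Delta=\mathcal D|_{\widetilde V}$ and $g_i=G_i|_{\widetilde V}$. We have
$$K_{\widetilde V}+\Delta=g_i^*(K_{\widehat X}+\widehat B)+R_i ,$$
where $R_i\geq0$ is the degeneracy divisor of the logarithmic differential of $g_i$. Averaging over $i$ gives $K_{\widetilde V}+\Delta\sim_\Q N\geq0$ with $\Supp(R_1+R_2)\subset\Supp N$. By \eqref{Bsmall}, $\Delta\preceq t\xi$ for $t\gg0$. Hence $N+\Delta$ is thin, and Lemmas \ref{thin} and \ref{irreg} give
\begin{equation}\label{rigid}
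\kappa(N+\Delta)=0,\qquad q(\widetilde V)=0 .
\end{equation}

Consider the exact sequence
$$0\to T_{\widetilde V}(-\log\Delta)\to T_{\mathcal V}(-\log\mathcal D)|_{\widetilde V}\to T_uU\otimes\OO_{\widetilde V}\to0 .$$
Outside $R_i$, the kernel of the logarithmic differential $dG_i$ defines a splitting $\sigma_i$. So, outside $N$, we have a homomorphism
$$\sigma_1-\sigma_2:T_uU\otimes\OO_{\widetilde V}\to T_{\widetilde V}(-\log\Delta).$$
Its composite with $dG_2$ is the restriction of $dG_2$ to $\ker dG_1$. This is generically surjective because $(G_1,G_2)$ is dominant. We have thus found $n$ generically independent logarithmic vector fields on $\widetilde V\setminus\Supp N$.

\emph{Step 6. The contradiction.} Run a terminating $(K_{\widetilde V}+\Delta)$-MMP, with output $(V_0,\Delta_0)$. By Theorem \ref{gmm} and \eqref{rigid}, $K_{V_0}+\Delta_0\sim_\Q0$. The contracted divisors are exactly the components of $N$. Our $n$ vector fields are therefore regular in codimension one on $V_0$. Hence they are global vector fields tangent to $\Delta_0$. Their exterior product is a non-zero section of $\OO_{V_0}(-K_{V_0}-\Delta_0)$, so it vanishes on no divisor. Thus they trivialize the reflexive sheaf $T_{V_0}(-\log\Delta_0)$.

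It follows that $\operatorname{Aut}^0(V_0,\Delta_0)$ has dimension $n$, and that all its orbits in $V^\circ=(V_0)_{\mathrm{reg}}\setminus\Delta_0$ are open. So $V^\circ$ is the quotient of this group by a finite subgroup. Since $q(V_0)=0$, the group preserves a very ample line bundle, and so it is linear. Hence $V^\circ$ is affine and carries a non-constant regular function. On $\widetilde V$, this function has poles only along $N+\Delta$. This contradicts \eqref{rigid}.
\end{proof}

We will need a version with an abundant summand.

\begin{cor}\label{bigA}
Let $(W,\Delta)$ be a projective lc pair. Let $A$ be nef and abundant, with $K_W+\Delta+A$ pseudo-effective. Let $H$ be nef, and semi-ample on $\Nklt(W,\Delta)$. If $H+A$ has maximal nef dimension, then $K_W+\Delta+2A+H$ is big.
\end{cor}

\begin{proof}
Pass to a high log resolution, with boundary as in \ref{pull}. By \cite[Proposition 2.1]{Ka1}, we may then assume that $A\sim_\Q f^*A_0$ for a fibration $f$ and a nef and big divisor $A_0$. Theorem \ref{big} applies to a very general fiber of $f$. Now apply \ref{relbig} to $K_W+\Delta+A+H$.
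\end{proof}

\section{Base point free theorem; nef case}\label{sec6}

The next proposition shows that the hypotheses of Theorem \ref{fujino} hold for $2H$.

\begin{prop}\label{abundant}
In the setting of Theorem \ref{main}, suppose that $S$ is a point and that \textup{(ii)} or \textup{(iii)} holds. Then $L_a=aH+A+M$ is nef and abundant for every rational $a>0$, and $\nu(L_a)$ does not depend on $a$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{main}]
Case (i) is contained in case (iii), with $b=1$. By Stein factorization, we may assume that $\pi$ has connected fibers. Apply Proposition \ref{abundant} to the geometric generic fiber, whose ground field is isomorphic to $\mathbb C$. We have $2H-(K_X+B)\sim_\Q L_1$ and $4H-(K_X+B)\sim_\Q L_3$, and both are $\pi$-nef. So Theorem \ref{fujino} applies to $2H$, with $a=2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{abundant}]
Put $L=L_1$.

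\emph{Step 1. A projective dlt model.} Take a log resolution $\mu:Y\to X$ with $Y$ projective, and write $K_Y+B_Y=\mu^*(K_X+B)$. For $t\gg0$, the divisor
$$K_Y+B_Y^++tL\sim_\Q(t+1)H+(t-1)(A+M)+B_Y^-$$
has a terminating MMP $Y\dashrightarrow X'$, by Theorem \ref{term} (1). This MMP is $L$-trivial. It is thus trivial for $H$, $A$, $M$ and $K_Y+B_Y$, and negative for $B_Y^-$.

Let $E$ be the pull-back to a common resolution of the transform of $B_Y^-$ on $X'$. It is effective and bounded above by the pull-back of $B_Y^-$, so it is exceptional over $X$. It is also nef over $X$. Hence $E=0$, and $(X',B')$ is crepant birational to $(X,B)$. Condition (c) is preserved by Lemma \ref{carry} (1). So we may assume that $(X,B)$ is projective, $\Q$-factorial and dlt.

\emph{Step 2. The nef reduction.} Let $X\dashrightarrow W$ be the nef reduction of $L$ \cite{B+}. It is almost holomorphic, $L$ is numerically trivial on its general fiber $F$, and $L$ is positive on every moving curve which is not contracted. The nef divisors $H$, $A$, $M$ are numerically trivial on $F$, and hence so is $K_F+B_F=(K_X+B)|_F$. Theorem \ref{gmm} gives $K_F+B_F\sim_\Q0$. Since $\kappa(A)\geq0$, we also have $A|_F\sim_\Q0$.

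Choose a log resolution $\mu:Y\to X$ and a morphism $g:Y\to W$ representing the nef reduction, with $W$ smooth. Write $K_Y+B_Y=\mu^*(K_X+B)$. By flattening, we may assume that every prime divisor whose image in $W$ has codimension at least two is $\mu$-exceptional. On sufficiently high models, each of $H$, $A$, $M$ is numerically the pull-back of a nef divisor on $W$ \cite[Lemma 3.1]{LP}. Thus $K_Y+B_Y$ is also numerically a pull-back.

Any of these four divisors which is $\Q$-linearly trivial on $F$ is in fact $\Q$-linearly a pull-back. Indeed, it differs from a pull-back by a numerically trivial vertical divisor, which is a pull-back by Zariski's lemma on an equidimensional model. Therefore, as soon as we know that
\begin{equation}\label{torsion}
H|_F\sim_\Q0,
\end{equation}
the divisors $H$, $A$, $M$ are $\Q$-linearly the pull-backs of nef divisors $H_W$, $A_W$, $M_W$. In that case $A_W$ is abundant, and $M_W\preceq H_W$ by (b). Since $H_W+A_W+M_W$ has maximal nef dimension, so does $H_W+A_W$. Also $\nu(L_a)\leq\dim W$.

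It thus suffices to prove \eqref{torsion} and $\kappa(L_a)\geq\dim W$. Note that (iii) implies \eqref{torsion} at once.

\emph{Step 3. The case where $T$ meets $F$.} Pass to a small $\Q$-factorialization of $F$, and let $T_0$ be a component of $\lfloor B_F\rfloor$. The divisor $K_F+B_F-T_0\sim_\Q-T_0$ is not pseudo-effective. An MMP for it with scaling ends with a Mori fiber space whose base is dominated by the transform of $T_0$. The numerically trivial divisor $H|_F$ descends through every step, and then to the base. Its restriction to $T_0$ is torsion by (c). Hence the divisor on the base is torsion, which proves \eqref{torsion}.

Some component of $B_Y^{=1}$ dominates $W$, and the pull-back of $H_W$ to it is semi-ample. So $H_W$ is abundant. On a higher model of $W$, each of $H_W$ and $A_W$ is the pull-back of a nef and big divisor under a fibration \cite[Proposition 2.1]{Ka1}. The product of these two fibrations is generically finite onto its image, because $H_W+A_W$ has maximal nef dimension. Hence $H_W+A_W$ is big, and $\kappa(L_a)=\dim W$.

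\emph{Step 4. The case where $T$ does not meet $F$.} Apply Theorem \ref{bsemi}, starting from a model whose general fiber is $F$. After raising the models, we may assume in addition that
$$K_Y+B_Y\sim_\Q g^*(K_W+B_W+J)$$
with $J$ semi-ample. We may also assume that a simple normal crossing divisor $\Sigma\subset W$ contains $\Supp B_W$ and the images of the vertical components of $B_Y$. Put
$$T_Y=B_Y^{=1},\qquad T_W=B_W^{=1},\qquad N=\lceil-B_Y^{<1}\rceil .$$
The divisor $N$ is effective and $\mu$-exceptional. The divisor $T_Y$ is vertical, so the components of $T_W$ are exactly the prime divisors which are images of components of $T_Y$.

We now argue as in \cite[\S6]{F1}. For $m$ large and divisible, $mH+N-T_Y$ is numerically the sum of $K_Y+\{B_Y\}$ and a pull-back from $W$. So $R^1g_*\OO_Y(mH+N-T_Y)$ is torsion-free by \cite[Corollary 10.15]{Ko}. As $T_Y$ is vertical, the map
\begin{equation}\label{onto}
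g_*\OO_Y(mH+N)\longrightarrow g_*\OO_{T_Y}(mH+N)
\end{equation}
is surjective. If $T\neq\emptyset$, the target is non-zero by (c). Then the torsion-free source has positive rank, and so $H^0(F,mH)\neq0$. Thus \eqref{torsion} holds under (ii) as well, and we may assume that $mH\sim g^*(mH_W)$.

We claim that $H_W|_{T_W}$ is semi-ample. Since $N$ is $\mu$-exceptional, the local sections of $g_*\OO_Y(N)$ are rational functions on $W$. Their poles lie on $\Sigma-T_W$. Let $s\in H^0(T_Y,mH)$. By \eqref{onto}, locally over $W$, the section $s$ is the restriction of $g^*u$, where $u$ is a rational section of $mH_W$ with poles on $\Sigma-T_W$.

Let $Q$ be a component of $T_W$, and let $Q'\subset T_Y$ be a component mapping onto it. Then $u|_Q$ pulls back to $s|_{Q'}$. So $u|_Q$ is regular and is determined by $s$. Since $\Sigma$ has simple normal crossings, $u|_{T_W}$ is regular. These local sections glue to a section of $\OO_{T_W}(mH_W)$. It is non-zero at a point of $Q$ whenever $s$ is non-zero at a point of $Q'$ above it. The claim now follows from (c).

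Choose a general effective $J'\sim_\Q J$ such that $\Delta=B_W^++J'$ has simple normal crossing support and $\lfloor\Delta\rfloor=T_W$. The divisor
$$K_W+\Delta+A_W\sim_\Q H_W-M_W+B_W^-$$
is pseudo-effective. By Corollary \ref{bigA}, $2H_W+A_W-M_W+B_W^-$ is big. Hence $aH_W+A_W+M_W+B_W^-$ is big for every $a>0$.

Finally, let $Q$ be a component of $B_W^-$, so that $t_Q>1$. Every component of $g^*Q$ which dominates $Q$ has negative coefficient in $B_Y$, and so it is $\mu$-exceptional. The other components are $\mu$-exceptional by Step 2. Therefore
$$\kappa(X,L_a)=\kappa(Y,\mu^*L_a+g^*B_W^-)=\dim W.\qedhere$$
\end{proof}

\begin{say}[Examples]
Two elementary examples mark the limits of Theorem \ref{main}.
\end{say}

\begin{ex}\label{ex1}
Let $E$ be an elliptic curve and let $\pi:X=E\times E\to S=E$ be a projection. Let $B$ be the fiber over the origin, let $A=0$, and let $H$ be the Poincar\'e divisor. Put $M=H-(K_X+B)$. Then (a), (b), (c) hold and $T\neq\emptyset$, but $H$ is not $\pi$-semi-ample. So (ii) cannot be weakened to $T\neq\emptyset$ in the relative setting.
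\end{ex}

\begin{ex}\label{ex2}
Let $P$ be a non-torsion line bundle of degree zero on $E$, and let $X=\mathbb P_E(\OO_E\oplus P)$. The two disjoint sections $C_0$ and $C_\infty$ are nef and numerically equivalent, and $K_X\sim-C_0-C_\infty$. Put $H=C_\infty$. Any $H$-trivial curve other than these two would be disjoint from both, and would give a finite cover of $E$ trivializing $P$. So there is no such curve, and $H$ is not numerically equivalent to a semi-ample divisor.

Take $A=0$ and $B=C_0$ or $B=2C_0$. In both cases $H$ is effective, $H-(K_X+B)$ is nef, and $\OO_X(H)$ is trivial in a neighborhood of the non-klt locus $C_0$. For $B=C_0$ the pair is lc, and only the pseudo-effectivity of $K_X+B$ fails. For $B=2C_0$ we have $K_X+B\equiv0$, and only log canonicity fails.
\end{ex}

\begin{thebibliography}{BFMT}

\bibitem[BFMT]{BFMT} B.~Bakker, S.~Filipazzi, M.~Mauri, J.~Tsimerman, Baily--Borel compactifications of period images and the b-semiampleness conjecture of Prokhorov and Shokurov, arXiv:2508.19215.

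\bibitem[B+]{B+} Th.~Bauer et al., A reduction map for nef line bundles, in \emph{Complex geometry (G\"ottingen, 2000)}, Springer, 2002.

\bibitem[BZ]{BZ} C.~Birkar, D.-Q.~Zhang, Effectivity of Iitaka fibrations and pluricanonical systems of polarized pairs, Publ. Math. IH\'ES \textbf{123} (2016).

\bibitem[BDPP]{BDPP} S.~Boucksom, J.-P.~Demailly, M.~P\u aun, Th.~Peternell, The pseudo-effective cone of a compact K\"ahler manifold and varieties of negative Kodaira dimension, J. Algebraic Geom. \textbf{22} (2013).

\bibitem[C]{C} P.~Chaudhuri, Semiampleness for generalized pairs, arXiv:2209.01452.

\bibitem[EKL]{EKL} L.~Ein, O.~K\"uchle, R.~Lazarsfeld, Local positivity of ample line bundles, J. Differential Geom. \textbf{42} (1995).

\bibitem[EV]{EV} H.~Esnault, E.~Viehweg, \emph{Lectures on vanishing theorems}, Birkh\"auser, 1992.

\bibitem[F1]{F1} O.~Fujino, Base point free theorems---saturation, b-divisors, and canonical bundle formula, arXiv:math/0508554; Algebra Number Theory \textbf{6} (2012).

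\bibitem[F2]{F2} O.~Fujino, Fundamental theorems for the log minimal model program, Publ. RIMS \textbf{47} (2011).

\bibitem[F3]{F3} O.~Fujino, \emph{Foundations of the minimal model program}, MSJ Memoirs \textbf{35}, 2017.

\bibitem[FG]{FG} O.~Fujino, Y.~Gongyo, Log pluricanonical representations and the abundance conjecture, Compos. Math. \textbf{150} (2014).

\bibitem[FH]{FH} O.~Fujino, K.~Hashizume, Adjunction and inversion of adjunction, Nagoya Math. J. \textbf{249} (2023).

\bibitem[Fk]{Fk} S.~Fukuda, On numerically effective log canonical divisors, Int. J. Math. Math. Sci. \textbf{30} (2002).

\bibitem[H]{H} C.~D.~Hacon, A derived category approach to generic vanishing, J. Reine Angew. Math. \textbf{575} (2004).

\bibitem[HJL]{HJL} Z.~Hu, Y.~Ji, K.~Liu, Log abundance via pluricanonical nonvanishing, arXiv:2612.25116.

\bibitem[Ka1]{Ka1} Y.~Kawamata, Pluricanonical systems on minimal algebraic varieties, Invent. Math. \textbf{79} (1985).

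\bibitem[Ka2]{Ka2} Y.~Kawamata, Abundance theorem for minimal threefolds, Invent. Math. \textbf{108} (1992).

\bibitem[Ko]{Ko} J.~Koll\'ar, \emph{Shafarevich maps and automorphic forms}, Princeton University Press, 1995.

\bibitem[LP]{LP} V.~Lazi\'c, Th.~Peternell, On generalised abundance, I, Publ. RIMS \textbf{56} (2020).

\bibitem[LT]{LT} V.~Lazi\'c, N.~Tsakanikas, Special MMP for log canonical generalised pairs (with an appendix joint with X.~Jiang), arXiv:2108.00993; Selecta Math. \textbf{28} (2022).

\bibitem[MM]{MM} Y.~Miyaoka, S.~Mori, A numerical criterion for uniruledness, Ann. of Math. \textbf{124} (1986).

\bibitem[O1]{O1} OpenAI, Log abundance in characteristic zero, preprint, September 2026, github.com/openai/math.

\bibitem[O2]{O2} OpenAI, Numerical semiampleness of nef adjoint divisors, preprint, October 2026, github.com/openai/math.

\bibitem[O3]{O3} OpenAI, Lifting sections from the reduced support of an adjoint, preprint, September 2026, github.com/openai/math.

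\end{thebibliography}

\end{document}
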